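\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}

\title[On inversions and Heegaard genus]{On inversions and the Heegaard genus\\ of graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boileau and Weidmann that a closed
orientable graph manifold has a Heegaard splitting of genus two exactly when
some automorphism of its fundamental group inverts a pair of generators.
Involutions and branching links are replaced by an identity for $2\times2$
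matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed orientable $3$--manifold and $G=\pi_1(M)$. An automorphism
$\alpha$ of $G$ is an \emph{inversion} if $\alpha(g)=g^{-1}$ and
$\alpha(h)=h^{-1}$ for some generating pair $(g,h)$, which is then called
\emph{invertible}. Whether every generating pair is invertible is a question of
Thurston \cite[Problem~3.15A]{Ki}. J\o rgensen showed that the answer is yes for
hyperbolic manifolds, see \cite[Chapter~5]{Th}. Boileau and Weidmann
\cite[Theorem~3]{BW2} deduced that it is no in general from the following
theorem, which we reprove here.

\begin{Theorem}\label{main}
Let $M$ be a closed orientable graph manifold. Then $\pi_1(M)$ admits an
inversion if and only if $M$ has a Heegaard splitting of genus two.
\end{Theorem}

Like the original proof, ours starts from the known comparison of rank and genus
for graph manifolds, due to Boileau and Zieschang \cite{BZ} and to Boileau and
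Weidmann \cite{BW1}. These results, quoted as Theorem~\ref{rank}, do not concern
automorphisms. They leave one family $\F$ of manifolds whose groups are
$2$--generated but whose genus may exceed two, and the problem is to decide which
of these groups have an inversion. In Section~\ref{sec:family} we attach two
integers $q$ and $m$ to a member of $\F$. The answer is as follows.

\begin{Theorem}\label{family}
For $M\in\F$ the following are equivalent:
\begin{enumerate}
\item $M$ has a Heegaard splitting of genus two.
\item $\pi_1(M)$ admits an inversion.
\item $|q|=1$ or $|m|=1$.
\end{enumerate}
\end{Theorem}

In particular we recover the fact that the rank two examples of \cite{BZ} and of
Weidmann \cite{We} have genus greater than two.

The main step is (2)$\Rightarrow$(3). In \cite{BW2} an inversion is first
realized by an involution of $M$, using the work of Kerckhoff, Zieschang and
Zimmermann. The quotient is identified with $S^3$, and the branching link is
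studied by means of the Smith conjecture, $\pi$--orbifold groups and Montesinos
tangles. The Seifert case also draws on Nielsen classes in Fuchsian groups.
Boileau, Jang and Weidmann \cite{BJW} later showed that every inversion of a
graph manifold group comes from a genus two splitting. Their argument uses
Theorem~\ref{main}, and we do not reprove that refinement.

None of these tools is needed below. We show that if $|q|\ne1$ then an inversion
fixes the homology class of a certain fibre. As an inversion acts on homology by
$-1$, this forces $|m|=1$. To see that the class is fixed we apply J\o rgensen's
matrix identity \cite{Jo}, \cite[Chapter~5]{Th}, either to a Fuchsian group
without symmetries or to two representations that differ by bending. Bending is
a standard deformation, due to Thurston; see Johnson and Millson \cite{JM}, and
Boileau and Boyer \cite[Appendix~C]{BB} for its effect on characters. The other
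two implications are known, and we include their short proofs.

\section{Preliminaries}

We first recall the observation of Birman and Hilden \cite{BH} that gives the
easy half of Theorem~\ref{main}.

\begin{Lemma}\label{easy}
If $M$ has a Heegaard splitting of genus two then $\pi_1(M)$ admits an inversion.
\end{Lemma}

\begin{proof}
One of the handlebodies has a half-turn that inverts a basis of its fundamental
group and restricts to the hyperelliptic involution of the boundary. This
involution is central in the mapping class group of genus two, so it also extends
over the other handlebody. The basis generates $\pi_1(M)$.
\end{proof}

The next lemma is J\o rgensen's identity, written for $GL_2(\C)$.

\begin{Lemma}\label{jorg}
Let $P,Q\in GL_2(\C)$ have no common eigenvector. Then $U=PQ-QP$ is invertible,
and $URU^{-1}=\det(R)R^{-1}$ for $R\in\{P,Q\}$.
\end{Lemma}

\begin{proof}
The adjugate $S^*=\tr(S)I-S$ of a $2\times2$ matrix reverses products. Both $U$
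and $UR$ have trace zero, so
\[ UR=-(UR)^*=-R^*U^*=R^*U=\det(R)R^{-1}U. \]
Hence $\ker U$ is invariant under $P$ and $Q$. As $P$ and $Q$ have no common
eigenvector, $\ker U$ is not a line and $U\neq0$. Thus $U$ is invertible.
\end{proof}

\begin{Lemma}\label{bend}
Let $G=G_1*_AG_2$. Let $\beta$ be an inversion of $G$ followed by an inner
automorphism, and suppose that $\beta(G_i)=G_i$ for $i=1,2$. Let
$\rho\colon G\to GL_2(\C)$ be a representation that is diagonal on $A$ and
irreducible on $G_1$, and such that only scalars commute with $\rho(G_2)$. Then
\[ \rho(w)=\det\rho(w)\cdot\rho(\beta(w))\qquad\text{for all }w\in A. \]
\end{Lemma}

\begin{proof}
There is a matrix $U\in GL_2(\C)$ with
\begin{equation}\label{conj}
U\rho(w)U^{-1}=\det\rho(w)\cdot\rho(\beta(w))\qquad\text{for all }w\in G.
\end{equation}
Indeed, if $\beta$ is itself an inversion then Lemma~\ref{jorg} gives this for
the two generators, and both sides are homomorphisms in $w$. Conjugating $\beta$'s
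values by $c\in G$ replaces $U$ by $\rho(c)U$. It suffices to show that $U$ is
diagonal.

Put $D=\diag(2,1)$. Since $D$ commutes with $\rho(A)$, there is a representation
$\rho'$ equal to $D\rho D^{-1}$ on $G_1$ and to $\rho$ on $G_2$. It is
irreducible, so it satisfies \eqref{conj} with some matrix $U'$. Comparing the
two identities on $G_2$ shows that $U'$ is a scalar multiple of $U$. Comparing
them on $G_1$ shows, by Schur's lemma, that $D^{-1}U'D$ is a scalar multiple of
$U$. Hence $UDU^{-1}=\kappa D$ for some $\kappa\in\C$. Taking traces gives
$\kappa=1$, so $U$ commutes with $D$ and is diagonal.
\end{proof}

\section{Graph manifolds with $2$--generated fundamental group}\label{sec:family}

Let $\F$ be the family of closed orientable manifolds $M=M_1\cup_TM_2$, where
\begin{itemize}
\item $M_1$ is Seifert fibered over the M\"obius band with at most one
exceptional fibre,
\item $M_2$ is Seifert fibered over the disk $D(2,n)$ with cone points of orders
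$2$ and $n$, for some odd $n\ge3$, and
\item the fibres $f_1$ of $M_1$ and $f_2$ of $M_2$ have intersection number
$\pm1$ on the torus $T$.
\end{itemize}

\begin{Theorem}\label{rank}
Let $M$ be a closed orientable irreducible graph manifold. Suppose that
$\pi_1(M)$ is $2$--generated and that $M$ has no Heegaard splitting of genus two.
\begin{enumerate}
\item \textup{\cite[Theorems~1.1 and~2.1]{BZ}} If $M$ is Seifert fibered then it
fibres over $S^2(2,2,2,n)$ for some odd $n\ge3$.
\item \textup{\cite[Theorem~1]{BW1}} If $M$ is not Seifert fibered then $M\in\F$.
\end{enumerate}
\end{Theorem}

The remaining alternatives in \cite[Theorem~1]{BW1} have a hyperbolic JSJ--piece,
so they are not graph manifolds. The manifolds in (1) also belong to $\F$: a
vertical torus cuts them into pieces over $D(2,2)$ and $D(2,n)$, and the first
piece refibres as the orientable circle bundle over the M\"obius band, with the
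old and the new fibre meeting once.

Let $M\in\F$, and write $G=\pi_1(M)=G_1*_AG_2$ with $G_i=\pi_1(M_i)$ and
$A=\pi_1(T)=\langle f_1,f_2\rangle$. We can choose presentations
\begin{align*}
G_1&=\langle x,s,f_1\mid xf_1x^{-1}=f_1^{-1},\ [s,f_1]=1,\ s^p=f_1^{\,q}\rangle,\\
G_2&=\langle a,b,f_2\mid [a,f_2]=[b,f_2]=1,\ a^2=f_2,\ b^n=f_2^{\,r}\rangle,
\end{align*}
with $p\ge1$ and $\gcd(p,q)=\gcd(n,r)=1$, such that the gluing is given by
\[ f_1=ab,\qquad f_2=x^2s. \]
To obtain them, start from the usual presentations, in which the peripheral
subgroups are $\langle f_1,x^2s\rangle$ and $\langle f_2,ab\rangle$; if there is
no exceptional fibre in $M_1$ then $p=1$ and $s$ encircles a marked regular
fibre. The fibres meet once, so we can orient them to have $f_1=abf_2^j$ and
$f_2=x^2sf_1^k$. Then multiply $s$ by a power of $f_1$, and $a$ and $b$ by powers
of $f_2$.

This defines $q$, and we put
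\[ m=n+2r. \]
Note that $m$ is odd. As $\gcd(n,2r)=1$, we have $H_1(M_2)\cong\Z$, with $a$, $b$
and $f_1$ corresponding to $n$, $2r$ and $m$.

\begin{Lemma}\label{homology}
If an inversion of $G$ fixes the class of $f_2$ in $H_1(M)$ then $|m|=1$.
\end{Lemma}

\begin{proof}
The assignment $x,a\mapsto1$, $b\mapsto-1$, $s,f_1\mapsto0$, $f_2\mapsto2$
respects the relations and defines a homomorphism $G\to\Z/m\Z$. An inversion acts
on $H_1(M)$ by $-1$. Hence $2\equiv-2\pmod m$, and $m$ is odd.
\end{proof}

We next prove (3)$\Rightarrow$(1) of Theorem~\ref{family}. The splittings are
those of Kobayashi \cite{Ko}; compare \cite[Lemma~1]{We} and \cite{BZ}.

\begin{Lemma}\label{genus}
If $|m|=1$ or $|q|=1$ then $M$ has a Heegaard splitting of genus two.
\end{Lemma}

\begin{proof}
Let $H$ be the exterior of two trivial arcs in a ball, or of one trivial arc in a
solid torus, and let $B\subset\partial H$ be the union of the annuli around the
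arcs. Then $H$ is a collar of $B$ with one $1$--handle attached. Gluing $H$ along
$B$ to a solid torus inside $M$ therefore gives a handlebody of genus two. In
each case we cut one piece of $M$ into two copies of $H$, and the other into two
solid tori, in such a way that the annuli on $T$ agree.

\smallskip
\textbf{Case 1: $|m|=1$.}
Filling $M_2$ along $f_1$ gives a Seifert manifold over $S^2(2,n)$ with trivial
first homology, that is, $S^3$. The core of the filling is a regular fibre, hence
a $(2,\pm n)$ torus knot, hence a $2$--bridge knot. A bridge sphere cuts $M_2$
into two copies of $H$. It cuts $T$ into four annuli with core $f_1$, which lie
alternately in the two copies. Two parallel non-separating arcs that avoid the
cone point cut the M\"obius band into two disks. Their preimages are solid tori
in $M_1$ that divide $T$ in the same way.

\smallskip
\textbf{Case 2: $|q|=1$.}
Fill $M_1$ along $f_2$. The core $k$ of the filling is a regular fibre, and we
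claim that it is a $1$--bridge knot. The filled manifold is $N\cup V$, where $V$
is a fibered neighbourhood of the exceptional or marked fibre and
\[ N=S^1\times[-1,1]\times[0,1]\,/\,(z,u,0)\sim(\bar z,-u,1) \]
is the orientable circle bundle over the M\"obius band. We may take
$k=S^1\times\{(0,\frac12)\}$. On $\partial N$ we have $s=x^{-2}$, so $V$ has
meridian $x^{2p}f_1^{\,q}$. As $|q|=1$, the curve $x^2$ is a longitude of $V$.

The sets $W_\pm=\{\pm\operatorname{Re}z\ge0\}\subset N$ are solid tori. Each meets
$k$ in an arc that lies in a meridian disk and is therefore trivial. The annulus
$W_-\cap V$ has core $x^2$, so attaching $V$ to $W_-$ only adds a collar. Thus
$k$ is $1$--bridge with respect to the solid tori $W_+$ and $W_-\cup V$.

The torus $\partial W_+$ now cuts $M_1$ into two copies of $H$, and cuts $T$ into
two annuli with core $f_2$. An arc separating the cone points of $D(2,n)$ cuts
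$M_2$ into two solid tori that divide $T$ in the same way.
\end{proof}

\section{Seifert manifolds}

In this section $M\in\F$ and $q=0$. Then $p=1$, $s=1$ and $f_2=x^2$, so $M$ is
Seifert fibered with fibre $f_2$. The quotient
\[ \Gamma=G/\langle f_2\rangle=\langle x,a,b\mid x^2,\ a^2,\ b^n,\ (xab)^2\rangle \]
is the group of the hyperbolic orbifold $S^2(2,2,2,n)$. It has trivial centre, so
the infinite cyclic group $\langle f_2\rangle$ is the centre of $G$.

\begin{Proposition}\label{seifert}
If $q=0$ then every inversion $\alpha$ of $G$ fixes $f_2$.
\end{Proposition}

\begin{proof}
By uniformization we can realize $\Gamma$ as a subgroup of $PSL_2(\R)$ such that
$\mathbb H^2/\Gamma$ is the Riemann sphere, with the cone point of order $n$ at
$\infty$ and the other three at the vertices of a scalene triangle in $\C$. An
isometry of $\mathbb H^2$ that normalizes $\Gamma$ induces a conformal or
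anticonformal map of the sphere that preserves the cone points and their orders.
This map is a similarity of $\C$ preserving the triangle, so it is the identity.
Thus $\Gamma$ is its own normalizer in
$\operatorname{Isom}(\mathbb H^2)=PGL_2(\R)$.

The inversion $\alpha$ induces an inversion of $\Gamma$. Lift its generating pair
to $SL_2(\R)$. The lifts have no common eigenvector since $\Gamma$ is
non-elementary, so by Lemma~\ref{jorg} the inversion of $\Gamma$ is conjugation
by an element of $PGL_2(\R)$. This element normalizes $\Gamma$ and hence lies in
$\Gamma$. It follows that $\alpha(b)$ is conjugate to $bf_2^{\,k}$ for some
$k\in\Z$. Taking $n$th powers gives $\alpha(f_2)^r=f_2^{\,r+kn}$. If
$\alpha(f_2)=f_2^{-1}$ then $n$ divides $2r$, which is false. So
$\alpha(f_2)=f_2$.
\end{proof}

\section{Graph manifolds}

We turn to the members of $\F$ that are not Seifert fibered, and then finish the
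proofs of both theorems.

\begin{Proposition}\label{graph}
If $|q|\ge2$ then every inversion $\alpha$ of $G$ fixes the class of $f_2$ in
$H_1(M)$.
\end{Proposition}

\begin{proof}
The only fibre of $M_2$ on $T$ is $f_2$. The possible fibres of $M_1$ are $f_1$
and, if $p=1$, also $x^2=f_2f_1^{-q}$. These differ from $f_2^{\pm1}$, so $T$ is
the JSJ--torus of $M$. Every outer automorphism of the group of a closed
orientable Haken manifold is induced by a homeomorphism \cite{Wa2}, and the
JSJ--tori are unique up to isotopy \cite{JS,Joh}. So, up to an inner
automorphism, $\alpha$ is induced by a homeomorphism that preserves $T$ and a
base point on $T$. This homeomorphism cannot exchange the pieces, as $H_1(M_1)$
has torsion and $H_1(M_2)$ does not. Thus $\alpha$ differs by an inner
automorphism from an automorphism $\beta$ that preserves $G_1$, $G_2$ and $A$.
Since $f_1$ generates the kernel of $A\to H_1(M_1;\mathbb Q)$, we have
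$\beta(f_1)=f_1^{\pm1}$.

We determine the sign with Lemma~\ref{bend}. Put $\lambda=e^{\pi i/q}$, so that
$\lambda^q=-1$ and, as $|q|\ge2$, $\lambda\ne\lambda^{-1}$. Choose
$\sigma,t\in\C$ with $\sigma^p=-1$ and $t(\lambda^{-1}-\lambda)=2\cos(\pi r/n)$.
Define
\begin{align*}
\rho(f_1)&=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},&
\rho(x)&=\begin{pmatrix}0&1\\-\sigma^{-1}&0\end{pmatrix},&
\rho(s)&=\sigma I,\\
\rho(f_2)&=-I,&
\rho(a)&=\begin{pmatrix}t&1\\-1-t^2&-t\end{pmatrix},&
\rho(b)&=\rho(a)^{-1}\rho(f_1).
\end{align*}
The matrix $\rho(b)$ has determinant $1$ and trace $2\cos(\pi r/n)$. Its
eigenvalues $e^{\pm\pi ir/n}$ are distinct, so $\rho(b)^n=(-1)^rI=\rho(f_2)^r$.
The other relations are immediate, and $\rho$ is a representation of $G$. It is
diagonal on $A$. It is irreducible on $G_1$, because $\rho(x)$ exchanges the two
eigenlines of $\rho(f_1)$. Finally, a matrix that commutes with $\rho(f_1)$ is
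diagonal, and if it also commutes with $\rho(a)$ then it is scalar.

Lemma~\ref{bend} now gives $\rho(\beta(f_1))=\rho(f_1)$. Since
$\rho(f_1)\ne\rho(f_1)^{-1}$, we get $\beta(f_1)=f_1$. The class of $f_1$ in
$H_1(M_2)\cong\Z$ is $m\ne0$, so $\beta$ acts trivially on $H_1(M_2)$. Hence
$\beta$, and therefore $\alpha$, fixes the class of $f_2$ in $H_1(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
Lemma~\ref{easy} gives (1)$\Rightarrow$(2), and Lemma~\ref{genus} gives
(3)$\Rightarrow$(1). Suppose that $G$ has an inversion and $|q|\ne1$. By
Proposition~\ref{seifert} or Proposition~\ref{graph} the inversion fixes the
class of $f_2$, so $|m|=1$ by Lemma~\ref{homology}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One direction is Lemma~\ref{easy}. Suppose that $\pi_1(M)$ has an inversion, so
that in particular it is $2$--generated. If $M$ is irreducible then, by
Theorem~\ref{rank} and the remark following it, either $M$ has a splitting of
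genus two or $M\in\F$. In the latter case Theorem~\ref{family} provides the
splitting.

If $M$ is reducible then, by Grushko's theorem, it is $S^2\times S^1$ or the
connected sum of two prime manifolds with cyclic fundamental group. The summands
are graph manifolds \cite{Wa1}, hence lens spaces or $S^2\times S^1$, and again
$M$ has a splitting of genus two.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} J.\,S. Birman and H.\,M. Hilden, \emph{Heegaard splittings of
branched coverings of $S^3$}, Trans. Amer. Math. Soc. 213 (1975), 315--352.

\bibitem{BB} M. Boileau and S. Boyer, \emph{On character varieties, sets of
discrete characters, and non-zero degree maps}, Amer. J. Math. 134 (2012),
285--347; arXiv:math/0701384.

\bibitem{BJW} M. Boileau, Y. Jang and R. Weidmann, \emph{Meridional rank and
bridge number for a class of links}, Pacific J. Math. 292 (2018), 61--80;
arXiv:1510.00816.

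\bibitem{BW1} M. Boileau and R. Weidmann, \emph{The structure of $3$--manifolds
with two-generated fundamental group}, Topology 44 (2005), 283--320;
arXiv:math/0111327.

\bibitem{BW2} M. Boileau and R. Weidmann, \emph{On invertible generating pairs
of fundamental groups of graph manifolds}, Geom. Topol. Monogr. 14 (2008),
105--128; arXiv:0904.1380.

\bibitem{BZ} M. Boileau and H. Zieschang, \emph{Heegaard genus of closed
orientable Seifert $3$--manifolds}, Invent. Math. 76 (1984), 455--468.

\bibitem{JS} W. Jaco and P.\,B. Shalen, \emph{Seifert fibered spaces in
$3$--manifolds}, Mem. Amer. Math. Soc. 21 (1979), no.~220.

\bibitem{Joh} K. Johannson, \emph{Homotopy equivalences of $3$--manifolds with
boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{JM} D. Johnson and J.\,J. Millson, \emph{Deformation spaces associated
to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis,
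Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{Jo} T. J\o rgensen, \emph{On discrete groups of M\"obius
transformations}, Amer. J. Math. 98 (1976), 739--749.

\bibitem{Ki} R. Kirby (editor), \emph{Problems in low-dimensional topology}, in:
Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{Ko} T. Kobayashi, \emph{Structures of the Haken manifolds with Heegaard
splittings of genus two}, Osaka J. Math. 21 (1984), 437--455.

\bibitem{Th} W.\,P. Thurston, \emph{The geometry and topology of
three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem{Wa1} F. Waldhausen, \emph{Eine Klasse von $3$--dimensionalen
Mannigfaltigkeiten I, II}, Invent. Math. 3 (1967), 308--333; 4 (1967), 87--117.

\bibitem{Wa2} F. Waldhausen, \emph{On irreducible $3$--manifolds which are
sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{We} R. Weidmann, \emph{Some $3$--manifolds with $2$--generated
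fundamental group}, Arch. Math. 81 (2003), 589--595.

\end{thebibliography}

\end{document}
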